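\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Question}{Question}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Minimal surfaces through the center of a cube]
{A sharp area bound for minimal surfaces through the center of a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a minimal surface of any topological type through the center of a cube in $\mathbb{R}^{3}$ has at least the area of a face,
with equality only for the coordinate squares,
and that the same bound holds for simply connected minimal surfaces in cubes of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q=(-1,1)^{n}\subset\mathbb{R}^{n}$ with $n\geq3$. We write $|x|$ for the Euclidean norm and $\|x\|=\max_{i}|x_{i}|$.

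By a minimal surface in $Q$ we mean a proper nonconstant conformal harmonic map $x:M\to Q$,
where $M$ is a connected surface without boundary carrying a conformal structure.
Branch points and self-intersections are allowed, $M$ need not be orientable or of finite topology, and area is counted with multiplicity.
The surface passes through the center if $0\in x(M)$.
It is a coordinate square if $x$ is a bijection onto the intersection of $Q$ with a coordinate $2$-plane.

With a ball in place of the cube, the least area is known.
The monotonicity formula shows that flat discs are optimal among minimal surfaces through the center.
Other prescribed points were treated by Alexander and Osserman \cite{AO} for discs,
by Alexander, Hoffman and Osserman \cite{AHO} for area-minimizing surfaces, and by Brendle and Hung \cite{BH} in general.

For the cube, the inscribed ball gives only the lower bound $\pi$.
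The sharp bound $4$ is known for planes, by Vaaler's theorem \cite{Vaaler} (see \cite{Karasev} for a proof by comparison with the inscribed ball).
It is also known for complex analytic curves, by the work of Katsnel'son and Ronkin \cite{KR} and of Ronkin \cite{Ronkin}.
Both are special classes of minimal surfaces, and these results leave open the following question.

\begin{Question}\label{ques:cube}
Does every minimal surface through the center of $Q$ have area at least $4$?
\end{Question}

We know of no earlier answer, even for discs in $\mathbb{R}^{3}$.
We settle the question in $\mathbb{R}^{3}$, and for simply connected surfaces in all dimensions.

\begin{Theorem}\label{thm:main}
Let $x:M\to Q$ be a minimal surface through the center. Assume that $n=3$, or that $M$ is simply connected.
Then $\Area(M)\geq4$, and equality holds only for the coordinate squares.
\end{Theorem}

The inequality comes from a monotonicity formula for concentric cubes.
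Let $x^{\perp}$ be the component of $x$ normal to the surface, and put
$$h=\frac{|x^{\perp}|}{|x|^{2}},\qquad A(t)=\Area\{\|x\|<t\},\qquad E(t)=\int_{\{\|x\|<t\}}h^{2}.$$

\begin{Theorem}\label{thm:monotone}
Under the assumptions of Theorem \ref{thm:main}, $A'(t)\geq 8t+\frac{t}{10}E(t)$ for almost every $t\in(0,1)$.
Consequently $A(t)-4t^{2}$ is nondecreasing, and
\begin{equation}\label{equ:deficit}
\Area(M)\geq4+\frac{1}{20}\int_{M}(1-\|x\|^{2})\frac{|x^{\perp}|^{2}}{|x|^{4}}.
\end{equation}
\end{Theorem}

The proof estimates, from both sides, the area needed to fill the radial projection of $\{\|x\|=t\}$ in the unit sphere.
The assumption on $n$ or $M$ enters only in the lower estimate.
We do not decide Question \ref{ques:cube} when $n\geq4$ and $M$ is not simply connected.

\section{Preparations}

Throughout this section $x:M\to Q$ is a minimal surface through the center, $u=|x|^{2}$,
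and $\mu\geq1$ is the number of preimages of $0$, counted with multiplicity. We put
$$c=\frac{4}{\pi}-1=0.2732\ldots,\qquad \kappa_{0}=2\pi c=8-2\pi=1.7168\ldots.$$

\subsection{The derivative of the area}

By Sard's theorem, the real analyticity of $x$ and the coarea formula, almost every $t\in(0,1)$ has the following properties.

$(1)$ $t$ is a regular value of $|x|$.

$(2)$ Up to a set of length zero, $\{\|x\|=t\}$ is the boundary of $\{\|x\|<t\}$, and it consists of finitely many closed piecewise analytic curves.

$(3)$ At almost every point of this boundary, the outer unit conormal $\nu$ is a positive multiple of the tangential part of $\mathbf{n}$,
where $\mathbf{n}\in\{\pm e_{1},\dots,\pm e_{n}\}$ is the outer normal of a facet of $tQ$ containing the point. Moreover
$$A'(t)\geq\int_{\{\|x\|=t\}}\frac{d\ell}{\langle\nu,\mathbf{n}\rangle}.$$

Fix such a $t$, and write $E=E(t)$ and $A'=A'(t)/t$.
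For the rest of the section we replace $x$ by $x/t$, which does not change $E$. After this rescaling, put
$$\Sigma=\{\|x\|<1\},\qquad\Gamma=\partial\Sigma,\qquad B=\{|x|<1\}\subset\Sigma.$$
These sets are relatively compact in $M$. If $L$ is the length of $\Gamma$, then
\begin{equation}\label{equ:coarea}
A'\geq\int_{\Gamma}\frac{d\ell}{\langle\nu,\mathbf{n}\rangle}\geq L.
\end{equation}

Let $g$ be continuous and piecewise $C^{1}$ on $[0,\infty)$.
The divergence of $g(u)x/u$ along the surface is $2g'+2(g-ug')h^{2}$.
Since the surface is minimal, the divergence theorem gives the usual monotonicity identity (see \cite{Simon})
\begin{equation}\label{equ:mono}
\int_{\Gamma}g(u)\frac{\langle x,\nu\rangle}{u}\,d\ell=2\pi\mu\,g(0)+\int_{\Sigma}\big(2g'+2(g-ug')h^{2}\big).
\end{equation}
Taking $g=1$, and then $g=(r^{2}-u)_{+}$ with $0<r\leq1$, we get
\begin{equation}\label{equ:flux}
\int_{\Gamma}\frac{\langle x,\nu\rangle}{u}\,d\ell=2\pi\mu+2E,
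\qquad
\pi\mu r^{2}\leq\Area\{|x|<r\}\leq(\pi\mu+E)r^{2}.
\end{equation}
In the same way, the component of $\{|x-x(p)|<r\}$ containing $p$ has area at least $\pi r^{2}$, provided that it is relatively compact.

On $\Gamma$ write $x=\mathbf{n}+y$ with $y\perp\mathbf{n}$ and $|y|=\tan\theta$, so that $u=\cos^{-2}\theta$.
Let $s\in[0,1]$ be the sine of the angle between $y$ and the tangent line of $\Gamma$. Put
$$P=\int_{\Gamma}\sin^{2}\theta\,d\ell,\qquad q=\frac14\int_{\Gamma}s^{2}\sin^{2}\theta\,d\ell,\qquad\kappa=P-q.$$
As $q\leq P/4$, we have $\kappa\geq\frac34P\geq3q\geq0$.

\begin{Lemma}\label{lem:derivative}
$A'\geq2\pi\mu+2E+\kappa$. Moreover, for $0<r\leq1$,
\begin{equation}\label{equ:log}
\int_{\Sigma\cap\{|x|>r\}}\frac{1}{|x|^{2}}\leq E+\frac23\kappa+(2\pi\mu+2E)\log\frac1r.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\langle\nu,\mathbf{n}\rangle=\cos\alpha$ with $0\leq\alpha<\pi/2$.
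The vector $\nu-\mathbf{n}\cos\alpha$ has length $\sin\alpha$ and is orthogonal to $\mathbf{n}$ and to $\Gamma$.
Hence $\langle x,\nu\rangle\leq\cos\alpha+s\sin\alpha\tan\theta$, and
\begin{equation*}
\begin{split}
\frac{1}{\cos\alpha}-\frac{\langle x,\nu\rangle}{u}
&\geq\frac{\sin^{2}\theta+\cos^{2}\theta\sin^{2}\alpha}{\cos\alpha}-s\sin\theta\cos\theta\sin\alpha
\\&\geq\sin^{2}\theta+\Big(\cos\theta\sin\alpha-\frac{s}{2}\sin\theta\Big)^{2}-\frac{s^{2}}{4}\sin^{2}\theta.
\end{split}
\end{equation*}
Integrating over $\Gamma$ and using \eqref{equ:coarea} and \eqref{equ:flux}, we obtain the first assertion.

For the second, take $g=\frac12\log^{+}(u/r^{2})$ in \eqref{equ:mono}.
On $\{|x|>r\}$ we have $2g'=1/u$ and $2(g-ug')\geq-1$. So the left side of \eqref{equ:log} is at most
$$E+(2\pi\mu+2E)\log\frac1r+\int_{\Gamma}\frac{\log|x|}{|x|}\,d\ell.$$
Since $\log v\leq\frac12(v-v^{-1})$ for $v\geq1$, the last integral is at most $P/2\leq\frac23\kappa$.
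\end{proof}

\subsection{Filling area in the sphere}

We use rectifiable chains with coefficients mod $2$ in the unit sphere $S^{n-1}$ (see \cite[4.2.26]{Federer}).
A cycle will be a finite sum of closed Lipschitz curves.
Its filling area $F(\gamma)$ is the infimum of the areas of the $2$-chains in $S^{n-1}$ with boundary $\gamma$.
If $\gamma+\gamma'$ bounds a chain of area $a$, then $|F(\gamma)-F(\gamma')|\leq a$.

\begin{Lemma}\label{lem:filling}
$(1)$ If $n=3$ and a cycle is the boundary of $\Omega\subset S^{2}$, then its filling area is $\min\{\Area(\Omega),4\pi-\Area(\Omega)\}$.

$(2)$ The filling area of a great circle is $2\pi$.

$(3)$ A cycle of total length $\ell<2\pi$ has filling area at most $2\pi-\sqrt{4\pi^{2}-\ell^{2}}$.
\end{Lemma}

\begin{proof}
By the constancy theorem, the only fillings in (1) are $\Omega$ and its complement.

For (2), let the circle lie in the plane of $e_{1},e_{2}$.
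The map $z\mapsto(z_{1},z_{2},|(z_{3},\dots,z_{n})|)$ from $S^{n-1}$ to $S^{2}$ is $1$-Lipschitz and fixes the circle.
So (1) gives the lower bound $2\pi$, and a hemisphere attains it.

For (3), we use Reshetnyak's majorization theorem \cite{Reshetnyak}:
a closed curve of length $\ell<2\pi$ in $S^{n-1}$ is the image of the boundary of a convex region of $S^{2}$ with perimeter $\ell$,
under a $1$-Lipschitz map defined on that region.
By the isoperimetric inequality on $S^{2}$, the region has area at most $2\pi-\sqrt{4\pi^{2}-\ell^{2}}$.
This function of $\ell$ is convex and vanishes at $0$, hence it is superadditive. This gives (3) for sums of curves.
\end{proof}

From now on, $\gamma$ is the image of $\Gamma$ under $x/|x|$.
Note that the Jacobian of $x/|x|$ on the surface equals $|x^{\perp}|/|x|^{3}=h/|x|$.

\subsection{Curves on the boundary of the cube}

The next estimate does not use minimality.

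\begin{Proposition}\label{prop:upper}
Assume that $L\leq8.1$, $\kappa\leq\kappa_{0}$ and $(\kappa,q)\neq(\kappa_{0},0)$. Then
$$2\pi-F(\gamma)>\sqrt{16.4\,(\kappa_{0}-\kappa)}.$$
\end{Proposition}

\begin{proof}
The open caps of radius $\pi/4$ about the points $\pm e_{i}$ of $S^{n-1}$ are disjoint. The function
$$\psi(\theta)=\frac{\tan\theta-\theta}{c},\qquad0\leq\theta\leq\frac{\pi}{4},$$
is convex and fixes $0$ and $\pi/4$, so $0\leq\psi(\theta)\leq\theta$.
Define a Lipschitz map $\Phi:S^{n-1}\to S^{n-1}$ as follows.
In each cap, $\Phi$ moves a point at distance $\theta$ from the center along its meridian to distance $\psi(\theta)$.
Outside the caps, $\Phi$ is the identity.

On $\Gamma$ we have $x/|x|=\mathbf{n}\cos\theta+\omega\sin\theta$ with $\omega=y/|y|$, and this point lies in a cap exactly when $\theta<\pi/4$.
Put $\rho=\tan\theta$. The derivatives with respect to arc length on $\Gamma$ satisfy
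$|\dot{\rho}|=\sqrt{1-s^{2}}$ and $|\dot{\omega}|=s/\rho$.

We claim that the speed $v$ of $\Phi(x/|x|)$ satisfies
\begin{equation}\label{equ:speed}
cv\leq\sin^{2}\theta\sqrt{1-\tfrac{13}{16}s^{2}}
\end{equation}
almost everywhere. If $\theta<\pi/4$, then $v^{2}=\dot{\psi}^{2}+s^{2}\rho^{-2}\sin^{2}\psi$. Here $c\dot{\psi}=\dot{\rho}\sin^{2}\theta$, and
$$\frac{c\sin\psi}{\rho}\leq\frac{\rho-\arctan\rho}{\rho}=\sin^{2}\theta\int_{0}^{1}\frac{(1+\rho^{2})\lambda^{2}}{1+\rho^{2}\lambda^{2}}\,d\lambda.$$
The integral increases with $\rho$, and at $\rho=1$ it equals $2-\pi/2<\sqrt3/4$. This gives \eqref{equ:speed}.
If $\theta\geq\pi/4$, then $cv\leq c\cos\theta\leq c/\sqrt2<\sqrt3/8\leq\frac{\sqrt3}{4}\sin^{2}\theta$, which again gives \eqref{equ:speed}.

Let $\ell$ be the length of $\Phi(\gamma)$. By \eqref{equ:speed} and the Cauchy--Schwarz inequality,
$$c^{2}\ell^{2}\leq P\Big(P-\frac{13}{4}q\Big)=(\kappa+q)\Big(\kappa-\frac94q\Big)\leq\kappa\Big(\kappa-\frac54q\Big)\leq\kappa_{0}\Big(\kappa-\frac54q\Big).$$
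Since $\kappa_{0}=2\pi c$ and $2\pi/c>22.9$, it follows that
\begin{equation}\label{equ:short}
4\pi^{2}-\ell^{2}\geq22.9\Big(\kappa_{0}-\kappa+\frac54q\Big)>0.
\end{equation}

The homotopy from $\gamma$ to $\Phi(\gamma)$ along the meridians has area at most
$$\int_{\Gamma\cap\{\theta<\pi/4\}}(\cos\psi-\cos\theta)\frac{s}{\rho}\,d\ell
\leq\int_{\Gamma}\frac{s\sin\theta\cos\theta}{1+\cos\theta}\,d\ell
\leq\int_{\Gamma}\frac{s\sin\theta}{2}\,d\ell\leq\sqrt{Lq}.$$
Together with \eqref{equ:short} and Lemma \ref{lem:filling} (3), this shows that
$$2\pi-F(\gamma)\geq\sqrt{22.9\big(\kappa_{0}-\kappa+\tfrac54q\big)}-\sqrt{8.1\,q}.$$
As $16.4+\frac45\cdot8.1=22.88$, the Cauchy--Schwarz inequality gives
$$\sqrt{16.4\,(\kappa_{0}-\kappa)}+\sqrt{8.1\,q}\leq\sqrt{22.88\big(\kappa_{0}-\kappa+\tfrac54q\big)},$$
and the assertion follows.
\end{proof}

\subsection{The two sides of a minimal surface in $\mathbb{R}^{3}$}

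We now bound $F(\gamma)$ from below, under the conditions
\begin{equation}\label{equ:small}
\mu=1,\qquad E\leq0.91,\qquad E+\frac23\kappa\leq1.15.
\end{equation}
For $n=3$ we use a contact argument of the kind found in Heintze and Karcher \cite{HK} and Brendle \cite{Brendle},
applied to balls tangent to the unit sphere.

\begin{Proposition}\label{prop:three}
If $n=3$ and \eqref{equ:small} holds, then $2\pi-F(\gamma)\leq\sqrt{31E}$.
\end{Proposition}

\begin{proof}
The map $x$ sends $B$ properly into the open unit ball, and it is transversal to $S^{2}$ along $\partial B$.
Join two points of the closed ball, not on $x(\bar{B})$, by a generic path in the ball.
The parity of the number of its crossings with the surface does not depend on the path.
This divides the complement of $x(\bar{B})$ in the closed ball into two relatively open sets $U_{0}$ and $U_{1}$.
Each of the sets $\Omega_{j}=U_{j}\cap S^{2}$ has boundary $\gamma_{1}=x(\partial B)$ mod $2$. We claim that
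\begin{equation}\label{equ:sides}
\Area(\Omega_{j})\leq2\pi+\int_{B}(h+3h^{2}),\qquad j=0,1.
\end{equation}

For $\xi\in\Omega_{j}$, consider the increasing family of closed balls with center $(1-r)\xi$ and radius $r$.
They miss the surface for small $r$, and contain $0$ for $r=1/2$.
So there is a first ball that meets the surface, with $0<r\leq1/2$.
Its interior lies in $U_{j}$, and it touches the surface at some $p\in B$.
The branch points are countable, and each has a limiting tangent plane.
Hence only countably many $\xi$ give contact at the image of a branch point, and we discard these.

Let $N$ be the unit normal at $p$ pointing into the touching ball, and let $\sigma=\langle x,N\rangle$. Then
\begin{equation}\label{equ:contact}
(1-r)\xi=x+rN,\qquad r=\frac{1-u}{2(1+\sigma)}.
\end{equation}
Let $C_{j}$ be the set of the pairs $(p,N)$ obtained in this way.
Formula \eqref{equ:contact} defines a smooth map $(p,N)\mapsto\xi\in S^{2}$ near $C_{j}$, and
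$$(1-r)\,d\xi=w+(N+\xi)\,dr,\qquad w=dx+r\,dN.$$
Here $N+\xi=(\xi-x)/r\neq0$. Since $w\perp N$ and $d\xi\perp\xi$,
the right side is the reflection of $w$ in the plane orthogonal to $N+\xi$.
If $\pm k$ are the principal curvatures, then the Jacobian of the map is $J=|1-r^{2}k^{2}|(1-r)^{-2}$.
At a point of contact $r|k|\leq1$, so $J\leq(1-r)^{-2}$ on $C_{j}$.

We have $|\sigma|=uh$, and $r\leq1/2$ means $\sigma\geq-u$. Hence $\sigma\geq-u\tau$ with $\tau=\min\{h,1\}$, and
$$\frac{1}{1-r}=1+\frac{1-u}{1+u+2\sigma}\leq\frac{2(1+\beta)}{1+u},\qquad\beta=\frac{u(1-u)\tau}{1+u-2u\tau}.$$
Clearly $\beta\leq uh$. Since $(1+u-2u\tau)^{-1}$ is convex in $\tau\in[0,1]$, we also have
$$\frac{8\beta}{(1+u)^{2}}\leq\frac{8u(1-u)}{(1+u)^{3}}\tau(1-\tau)+\frac{8u}{(1+u)^{2}}\tau^{2}\leq\tau(1-\tau)+2\tau^{2}\leq h+h^{2}.$$
Here we used $(1+u)^{3}-8u(1-u)=1-5u+11u^{2}+u^{3}>0$. Therefore, on $C_{j}$,
$$J\leq J_{0}:=\frac{4+4u^{2}h^{2}}{(1+u)^{2}}+h+h^{2}.$$

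Let $m(p)$ be the number of preimages of $x(p)$.
If $(p,N)\in C_{j}$, then all these preimages, with the same $N$, belong to $C_{j}$ and give the same $\xi$.
If $m(p)=1$, then the two sides of the surface at $x(p)$ lie in different sets $U_{0}$, $U_{1}$,
so at most one of $(p,\pm N)$ belongs to $C_{j}$. By the area formula,
$$\Area(\Omega_{j})\leq\int_{C_{j}}\frac{J}{m}\leq\int_{B}J_{0}.$$
Taking $g=(1-u)_{+}/(1+u)$ in \eqref{equ:mono}, we find that
$$\int_{B}\frac{4+4u^{2}h^{2}}{(1+u)^{2}}=2\pi+2\int_{B}h^{2}.$$
This proves \eqref{equ:sides}.

By Lemma \ref{lem:filling} (1), $2\pi-F(\gamma_{1})\leq\int_{B}(h+3h^{2})$.
The radial projection of $\Sigma\setminus B$ has boundary $\gamma+\gamma_{1}$.
Using the Cauchy--Schwarz inequality with \eqref{equ:flux}, \eqref{equ:log} and \eqref{equ:small}, we conclude that
$$2\pi-F(\gamma)\leq3E+\int_{B}h+\int_{\Sigma\setminus B}\frac{h}{|x|}\leq3E+\sqrt{(\pi+0.91+1.15)E}\leq5.3\sqrt{E}\leq\sqrt{31E}.$$
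\end{proof}

\subsection{Minimal discs in $\mathbb{R}^{n}$}

\begin{Proposition}\label{prop:disc}
If $M$ is simply connected and \eqref{equ:small} holds, then $2\pi-F(\gamma)\leq\sqrt{31E}$.
\end{Proposition}

\begin{proof}
As $\mu=1$, the origin has a single preimage $p_{0}$, which is not a branch point.
The radial projections of small circles about $p_{0}$ converge in $C^{1}$ to a great circle. By Lemma \ref{lem:filling} (2),
\begin{equation}\label{equ:radial}
2\pi-F(\gamma)\leq\int_{\Sigma}\frac{h}{|x|}.
\end{equation}

By the maximum principle, the component of $B$ containing $p_{0}$ is simply connected.
Identify it conformally with the disc $\{z=re^{i\varphi}:r<1\}$, with $p_{0}$ at $z=0$. There
$$x=\sum_{k\geq1}r^{k}X_{k}(\varphi),\qquad X_{k}=b_{k}\cos k\varphi+c_{k}\sin k\varphi,\qquad b_{k},c_{k}\in\mathbb{R}^{n}.$$
Let $a_{k}^{2}=\frac12(|b_{k}|^{2}+|c_{k}|^{2})$. Then $|X_{k}|\leq\sqrt2a_{k}$, and $|X_{1}|\equiv a_{1}$ by conformality.
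Since $|x|\to1$ as $r\to1$, we have $\sum a_{k}^{2}=1$.
The area of the disc is $\pi\sum ka_{k}^{2}$, so \eqref{equ:flux} gives
$$\sum_{k\geq2}(k-1)a_{k}^{2}\leq\varepsilon:=\frac{E}{\pi}\leq0.29,\qquad a_{1}\geq\sqrt{1-\varepsilon}\geq0.84.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{equ:series}
\begin{split}
|x|&\geq r\Big(a_{1}-\frac{\sqrt{2\varepsilon}\,r}{\sqrt{1-r^{2}}}\Big)\geq r(a_{1}-0.88r)\qquad(r\leq0.5),
\\|\partial_{r}x|&\leq a_{1}+\frac{2\sqrt{2\varepsilon}\,r}{1-r^{2}}\leq a_{1}+0.154\qquad(r\leq0.1).
\end{split}
\end{equation}

Let $\Delta=\{r<0.1\}$. As $\partial_{r}x$ is tangent to the surface, $|x^{\perp}|\leq|x-r\partial_{r}x|$.
For $r\leq0.1$, the mean square of the right side over $\varphi$ is $\sum(k-1)^{2}a_{k}^{2}r^{2k}\leq\varepsilon r^{4}$.
The area element is $|\partial_{r}x|^{2}r\,dr\,d\varphi$. Hence
\begin{equation}\label{equ:inner}
\int_{\Delta}\frac{h}{|x|}\leq\frac{2\pi\sqrt{\varepsilon}}{10}\cdot\frac{(a_{1}+0.154)^{2}}{(a_{1}-0.088)^{3}}
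\leq\frac{\sqrt{\pi E}}{5}\cdot\frac{0.994^{2}}{0.752^{3}}\leq0.83\sqrt{E}.
\end{equation}

Next we show that $|x|\geq0.075$ on $\Sigma\setminus\Delta$.
By \eqref{equ:series}, this holds for $0.1\leq r\leq0.5$, and $|x|\geq0.2$ for $r=0.5$.
Suppose that $|x(p)|<0.075$ at a point $p$ outside $\{r\leq0.5\}$.
The circle $\{r=0.5\}$ then separates the component of $\{|x-x(p)|<0.125\}$ containing $p$
from the component of $\{|x|<0.2\}$ containing $p_{0}$. So
$$\Area\{|x|<0.2\}\geq\pi(0.125^{2}+0.2^{2})>1.29\,\pi\cdot0.2^{2},$$
contrary to \eqref{equ:flux}.

Now \eqref{equ:log} and \eqref{equ:small} give
\begin{equation}\label{equ:outer}
\int_{\Sigma\setminus\Delta}\frac{h}{|x|}\leq\sqrt{E}\Big(1.15+8.11\log\frac{40}{3}\Big)^{1/2}\leq4.71\sqrt{E}.
\end{equation}
Since $(0.83+4.71)^{2}<31$, the assertion follows from \eqref{equ:radial}, \eqref{equ:inner} and \eqref{equ:outer}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:monotone}}

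Step 1 establishes Theorem \ref{thm:monotone}, and with it the bound in Theorem \ref{thm:main}.
Step 2 identifies the surfaces of area $4$.

\medskip
\textbf{Step 1.}
Fix $t$ and rescale as in Section 2.1. Suppose that $A'<8+E/10$.
Lemma \ref{lem:derivative} gives $2\pi\mu+1.9E+\kappa<8$. Hence $\mu=1$ and
\begin{equation}\label{equ:budget}
\kappa_{0}-\kappa>1.9E.
\end{equation}
In particular $E<\kappa_{0}/1.9<0.91$ and $E+\frac23\kappa<\frac23\kappa_{0}<1.15$, so \eqref{equ:small} holds.
Also $\kappa<\kappa_{0}$, and $L\leq A'<8.1$ by \eqref{equ:coarea}.

Thus Proposition \ref{prop:upper} applies, and so does Proposition \ref{prop:three} or Proposition \ref{prop:disc}. They give
$$\sqrt{16.4\,(\kappa_{0}-\kappa)}<2\pi-F(\gamma)\leq\sqrt{31E}.$$
As $16.4\cdot1.9>31$, this contradicts \eqref{equ:budget}.

Therefore $A'(t)\geq8t+\frac{t}{10}E(t)$ for almost every $t$.
Since $A$ is nondecreasing, $A(t_{2})-A(t_{1})\geq\int_{t_{1}}^{t_{2}}A'(t)\,dt$ for $t_{1}<t_{2}$.
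So $A(t)-4t^{2}$ is nondecreasing, and integration over $(0,1)$ with Fubini's theorem yields \eqref{equ:deficit}.

\medskip
\textbf{Step 2.}
Assume that $\Area(M)=4$. Then $x^{\perp}\equiv0$ by \eqref{equ:deficit}, and $\mu=1$ by \eqref{equ:flux}.
Near the origin the surface is a cone that is smooth at its vertex, so it lies in a plane $\Pi$ through $0$.
By analyticity $x(M)\subset\Pi$.
The proper conformal map $x:M\to\Pi\cap Q$ is a branched covering of degree $\mu=1$, hence a bijection.

Now $A(t)=4t^{2}$. In the notation of Section 2 we have $L\leq A'=8$, and $\kappa\leq\kappa_{0}$ by Lemma \ref{lem:derivative}.
The cycle $\gamma$ is a great circle, so $F(\gamma)=2\pi$. Proposition \ref{prop:upper} then forces $q=0$.

Consider a side of the polygon $\Pi\cap\bar{Q}$, lying in a facet with outer normal $\pm e_{i}$.
Since $q=0$, the line containing this side passes through the center $\pm e_{i}$ of the facet, and so $e_{i}\in\Pi$.
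The polygon is bounded, so its sides involve at least two different indices $i$.
Hence $\Pi$ is a coordinate plane, and the surface is a coordinate square. \qed

\end{document}
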